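# A Short Proof that MarketBayes Prices Are Probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

Pennock and Wellman's MarketBayes construction turns a moral Bayesian network into an economy whose only equilibrium prices are the network's probabilities. We give a short, self-contained proof of this theorem. One inequality, applied to a single consumer, gives existence. Summed over all consumers, it shows that nobody gains from trade in any equilibrium, and the prices can then be read off node by node. The proof uses no demand functions and no limit in the elasticity of substitution. It holds for every elasticity, and it repairs a gap in the original argument.

## 1 GENERAL MOTIVATIONS

If a market is to serve as an inference mechanism, its equilibrium must be both correct and unique. Pennock and Wellman (1996) addressed this requirement with *MarketBayes*, an economy in which goods stand for propositions, consumers for conditional probabilities, and producers for logical identities. Their main result (their Theorem 4) is that the economy of a moral network has exactly one equilibrium, in which every price is the probability of its proposition.

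Their proof, the only one we know of, analyzes consumers in two ways. For existence, it substitutes the probabilities into closed-form demand functions. For uniqueness, it invokes a limit theorem (their Theorem 1), according to which a consumer dictates the price ratio of its two goods as its elasticity of substitution tends to infinity. That theorem is given with a proof sketch, and it fails in the generality stated (Section 6). Later models relating markets to probabilistic networks (Pennock and Wellman 2000; Storkey 2011) use different agents, who have beliefs and utility for money.

We replace both analyses by the observation that MarketBayes agents have nothing to gain from one another. The principle is classical. In an exchange economy with strictly convex, strongly monotone preferences, an endowment that is an equilibrium allocation is the only one (Mas-Colell, Whinston, and Green 1995, Proposition 17.F.5; see also Arrow and Hurwicz 1958). Our summation is the usual argument behind that principle and the first welfare theorem. We carry it out directly and assume neither result. The treatment of producers and the closing induction come from Pennock and Wellman.

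## 2 OVERVIEW

Section 3 recalls competitive equilibrium. Section 4 specifies the economy and records one elementary fact about each type of agent. Section 5 proves existence and uniqueness from these two facts. Section 6 gives an example that separates our argument from the original one, and Section 7 compares the two.

## 3 ECONOMIC FUNDAMENTALS

A price vector $\mathbf p$ assigns a price $p_g$ to each good $g$. A *consumer* $c$ with endowment $\mathbf e^c$ chooses a bundle $\mathbf x^c\ge 0$ of maximum utility subject to $\mathbf p\cdot\mathbf x^c\le\mathbf p\cdot\mathbf e^c$. A *producer* $f$ chooses from its technology a net output vector $\mathbf y^f$ of maximum profit $\mathbf p\cdot\mathbf y^f$. We call $\mathbf p$ a *competitive equilibrium* if the agents have optimal choices at $\mathbf p$ that satisfy

$$\sum_c(\mathbf x^c-\mathbf e^c)\le\sum_f\mathbf y^f. \tag{1}$$

Prices are scaled so that $p_T=1$ for a designated numeraire good $T$.

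## 4 THE BUILDING BLOCKS

Fix a Bayesian network with binary nodes $a_1,\dots,a_n$, numbered so that parents precede their children. Suppose it is *moral*, meaning that any two parents of a node are adjacent. The economy below is that of Pennock and Wellman, in different notation.

### 4.1 THE GOODS

Goods are conjunctions of literals. A *family good* of $a_i$ assigns values to $a_i$ and its parents, and a *parent good* of $a_i$ assigns values to its parents alone. The economy contains all such goods for all nodes, with equal conjunctions identified. The numeraire $T$ is the empty conjunction, which is the parent good of any root.

Let $\pi_g=\Pr(g)$. We assume throughout that **every parent good has positive probability**, so that the conditional probabilities are defined. This condition is implicit in the original proof, and it cannot be weakened (Section 7). It allows table entries of 0 or 1 wherever they do not make a parent good impossible.

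### 4.2 THE CONSUMERS

Each family good $g$ of a node $a_i$ has one consumer. Let $h$ be the parent good obtained from $g$ by deleting the literal of $a_i$, and let $k=\Pr(g\mid h)=\pi_g/\pi_h$. The consumer is endowed with $e>0$ units each of $g$ and $h$, and has the CES (constant elasticity of substitution) utility

$$\left(kx_g^{\rho}+x_h^{\rho}\right)^{1/\rho},\qquad \rho=1-1/\sigma .$$

We allow any elasticity $\sigma\in(0,\infty]$, reading $\sigma=1$ as the usual Cobb–Douglas case. Both $e$ and $\sigma$ may vary among consumers.

Only the ranking of bundles matters, so we may replace this utility by its increasing transform

$$U(\mathbf x)=\pi_g\,\varphi(x_g)+\pi_h\,\varphi(x_h),\qquad \varphi(t)=\int_e^t (e/s)^{1/\sigma}\,ds .$$

(Here $\varphi(0)$ may be $-\infty$, and a term with zero coefficient is omitted.) We have $\varphi(e)=0$ and $\varphi'(e)=1$. Since $\varphi$ is concave, $\varphi(t)\le t-e$. The consumer owns no other goods, so every bundle $\mathbf x\geq 0$ satisfies

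$$U(\mathbf x)\le\boldsymbol\pi\cdot(\mathbf x-\mathbf e),\qquad\text{while } U(\mathbf e)=0. \tag{2}$$

### 4.3 THE PRODUCERS

Let $h$ be a good that is neither $T$ nor a family good, and let $a_j$ be the last node it mentions. Since $h$ is a parent good, morality implies that every other node it mentions is a parent of $a_j$. Thus $h$ is the disjoint union of the family goods of $a_j$ that agree with it. Call this set of goods $S(h)$.

For each such $h$ there is a producer that converts one unit of $h$ into one unit of each good in $S(h)$, in either direction and at any scale. (Duplicate producers make no difference below.) Because $\pi_h=\sum_{g\in S(h)}\pi_g$, every production plan satisfies

$$\boldsymbol\pi\cdot\mathbf y=0. \tag{3}$$

## 5 THE MARKETBAYES EQUILIBRIUM

We now establish Pennock and Wellman's Existence and Uniqueness Properties, for all endowments and elasticities allowed above.

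### 5.1 EXISTENCE

**Theorem 1** *The probability vector $\boldsymbol\pi$ is a competitive equilibrium.*

**Proof.** At prices $\boldsymbol\pi$, no affordable bundle is better than the endowment, by (2), and no production plan makes a profit, by (3). So it is optimal for every agent not to trade, and then (1) holds. □

The same proof applies to the consumers alone, for which morality is not needed.

### 5.2 UNIQUENESS

**Theorem 2** *For any moral Bayesian network, $\boldsymbol\pi$ is the only competitive equilibrium.*

**Proof.** Let $\mathbf p$ be an equilibrium, with choices $\mathbf x^c$ and $\mathbf y^f$. Each consumer can afford its endowment, so $U^c(\mathbf x^c)\ge0$. On the other hand, (2), (1), and (3) give

$$\sum_c U^c(\mathbf x^c)\;\le\;\boldsymbol\pi\cdot\sum_c(\mathbf x^c-\mathbf e^c)\;\le\;\boldsymbol\pi\cdot\sum_f\mathbf y^f\;=\;0 .$$

Hence every $U^c(\mathbf x^c)$ is zero, and so *each consumer's endowment is optimal at $\mathbf p$.*

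The bundle $(x_g,x_h)=(e+tp_h,\;e-tp_g)$ is affordable and positive for all small $|t|$. The derivative of $U$ along this line must therefore vanish at $t=0$. That derivative is $\pi_gp_h-\pi_hp_g$, so

$$p_g=k\,p_h\qquad\text{for each consumer.} \tag{4}$$

A producer can operate at any scale in either direction, so it has an optimal plan only if

$$p_h=\sum_{g\in S(h)}p_g . \tag{5}$$

The probabilities also satisfy (4) and (5), and $p_T=\pi_T=1$. Suppose $\mathbf p$ and $\boldsymbol\pi$ agree on all goods that mention only nodes before $a_j$. By (4) they agree on the family goods of $a_j$. By (5) they then agree on the remaining goods whose last node is $a_j$. Induction on $j$ gives $\mathbf p=\boldsymbol\pi$. □

## 6 AN EXAMPLE ECONOMY

This section is not needed for the proof. It shows why (4) cannot be obtained by looking at one consumer in isolation. Pennock and Wellman's limit theorem asserts that in any economy containing a consumer as in Section 4.2, a finite, nonzero limit of the equilibrium ratio $p_g/p_h$ as that consumer's $\sigma\to\infty$ must equal $k$.

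Take two goods, with prices $p_g=r$ and $p_h=1$, and two CES consumers, each endowed with one unit of each good. The first has $k=1/4$ and elasticity $\sigma$. The second has $k=1$ and elasticity 2. Excess demand for $g$ is continuous, positive at $r=1/4$, and negative at $r=1$, so an equilibrium exists for every finite $\sigma$. In any equilibrium both prices are positive and budgets are exhausted, so both markets clear exactly.

The second consumer demands $1/r$ units of $g$. Only two units exist, so $r\ge1/2$. The first consumer's demands then satisfy $x_g/x_h=(4r)^{-\sigma}\le2^{-\sigma}$ and $x_h\le2$, so its demand for $g$ tends to zero. Market clearing gives $r\to1/2$, whereas the limit theorem predicts $1/4$. The step that fails in its proof sketch is the claim that demands stay bounded away from zero.

This example is not a MarketBayes economy, because its consumers disagree. In MarketBayes all agents agree with one vector $\boldsymbol\pi$, and this agreement is what the summation in Theorem 2 uses.

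## 7 DISCUSSION

The original argument requires the solution of the CES optimization problem, a calculation with the resulting demands, and a limit analysis of the first-order conditions. All three are replaced here by the tangent inequality $\varphi(t)\le t-e$, which serves for both existence and uniqueness. The CES form plays no further role. The proof works unchanged for any concave utility over $g$ and $h$ that is differentiable at the endowment, with gradient a positive multiple of $(\pi_g,\pi_h)$.

The conclusion is also stronger, since it holds exactly at every $\sigma$. In particular, it covers the economy with $\sigma=50$ that Pennock and Wellman simulated. The statement for $\sigma\to\infty$ follows at once, because the equilibrium does not depend on $\sigma$.

Our positivity assumption is necessary. If a parent good $h$ has probability zero, then so does each family good $g$ that extends it by a value of the child. At prices $\boldsymbol\pi$, the consumer of $g$ and $h$ gets both goods for free and has no optimal bundle, so even existence fails. Theorem 2 therefore covers every moral network for which its conclusion can hold.

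We have not addressed Pennock and Wellman's separate conjecture that distributed bidding converges to this equilibrium.
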